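\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{Preconditioned primal-dual dynamics in safe stochastic optimization: optimal sample complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimization of $f$ subject to $g_1,\dots,g_m\le0$ when the functions are known only through noisy first-order measurements, and every measurement must be taken at a feasible point. To our knowledge, the best dimension-free bounds for this safe optimization problem are $\tilde O(\eps^{-4})$ measurements in the convex case and $\tilde O(\eps^{-6})$ in the nonconvex case, even with a single smooth constraint. We show that the correct exponents are $2$ and $4$, as for unconstrained problems, with any number of constraints. The starting point is the non-ergodic gap estimate of Apidopoulos, Molinari, Peypouquet and Villa for the antisymmetrically preconditioned Arrow-Hurwicz flow. With a large enough off-diagonal coefficient, the energy is negative at time zero, and this confines the whole trajectory to the feasible set. The resulting methods also cover nonsmooth problems, and policy optimization in constrained Markov decision processes, where the cost of safe exploration drops from $\tilde O(\eps^{-6})$ to $\tilde O(\eps^{-2})$ trajectories.
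\end{abstract}

\begin{keyword}
Safe optimization \sep Stochastic constraints \sep Primal-dual methods \sep Oracle complexity
\MSC[2020] 90C15 \sep 90C25 \sep 90C26 \sep 65K10
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $C\subset\R^d$ be closed and convex, and let $f,g_1,\dots,g_m:C\to\R$. We are interested in the problem
\begin{equation}\label{E:problem}
\min_{x\in C}\ f(x)\quad\text{s.t.}\quad g_i(x)\le 0,\quad i=1,\dots,m,
\end{equation}
when the functions are unknown. A method may {\it query} a point $z\in C$, and then receives unbiased noisy measurements of the values $g_i(z)$ and of the (sub)gradients of $f$ and $g_i$ at $z$. It is also given a point $x_0$ with $g_i(x_0)\le-\rho<0$ for all $i$. The method is {\it safe} if, with a prescribed probability $1-\tau$, {\it all the points it queries are feasible}. This is required when a query is an experiment on a robot, a plant or a patient \cite{Sui15,UAKK24}.

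For linear constraints, safe methods can be built by estimating the feasible polytope, at a cost that grows with the dimension \cite{UKK19,Fer20}. For smooth nonlinear constraints, the log-barrier method of Usmanova, As, Kamgarpour and Krause \cite{UAKK24} reaches accuracy $\eps$ with $\tilde O(\eps^{-4})$, $\tilde O(\eps^{-6})$ and $\tilde O(\eps^{-7})$ queries in the strongly convex, convex and nonconvex cases, respectively. Here $\tilde O$ hides logarithmic factors. Usmanova and Levy \cite{UL25} lower these exponents to $2$, $4$ and $6$ for a single smooth constraint. For constrained Markov decision processes with parameterized policies, Ni and Kamgarpour \cite{NK25} obtain $\tilde O(\eps^{-6})$. These are the best dimension-free bounds for safe methods that we are aware of.

Without the safety requirement, convex problems can be solved with $O(\eps^{-2})$ queries \cite{YNW17,BDL23}. This rate is also available for the last iterate \cite{BK24} and, up to logarithms, for methods whose outer iterates are feasible \cite{LNSY20}, but these methods may query infeasible points. The unconstrained problem has exponent $2$ in the convex case \cite{NY83} and $4$ in the smooth nonconvex case \cite{Arj23}. It has remained open whether safety forces larger exponents. We prove that it does not.

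\subsection*{The difficulty in continuous time}

Write $g=(g_1,\dots,g_m)$ and $\mathcal L(x,y)=f(x)+\scal{y}{g(x)}$. Primal-dual methods follow the Arrow-Hurwicz flow \cite{AHU58}, which descends on $\mathcal L$ in $x$ and ascends in $y\ge0$. A multiplier grows only while its constraint is violated, so feasibility is reached only on average.\footnote{For $f(x)=-x$ and $g(x)=x$ on $\R$, the trajectory issued from $(-1,0)$ ends up running around the unit circle centered at $(0,1)$, and is infeasible half of the time.} Barrier methods avoid this by certifying the distance to the boundary before each step, which is expensive under noise. We need a guarantee that holds at every time and does not have to be checked by measurement.

\subsection*{Safety through preconditioning}

For $C=\R^d$ and affine constraints $g(x)=Ax-c$, the antisymmetrically preconditioned flow of Apidopoulos, Molinari, Peypouquet and Villa \cite{AMPV25} reads
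\begin{equation}\label{E:flow}
\left\{\begin{array}{rcl}
\alpha\dot x+\beta A^*\dot y+\partial f(x)+A^*y&\ni&0\\
-\beta A\dot x+\delta\dot y-g(x)+N_{\R^m_+}(y)&\ni&0.
\end{array}\right.
\end{equation}
A triangular predecessor appears in \cite{Luo22}, and deterministic discretizations in \cite{GMP26}. The off-diagonal blocks make each variable react to the {\it look-ahead point} of the other, namely $x+\beta\dot x$ or $y+\beta\dot y$. As a result, the gap $\Gamma_{u,v}(t)=\mathcal L(x(t),v)-\mathcal L(u,y(t))$ becomes part of a Lyapunov function. For constant $\alpha,\delta$ and $\beta(t)=\beta_0+t$, Theorem 4.3 in \cite{AMPV25} gives, for every $(u,v)$,
\begin{equation}\label{E:source}
\beta(t)\,\Gamma_{u,v}(t)\le\beta_0\,\Gamma_{u,v}(0)+\frac\alpha2\|x_0-u\|^2+\frac\delta2\|y_0-v\|^2 .
\end{equation}

This is used in \cite{AMPV25} as a convergence rate. We use it as an invariance principle. Let $y_0=0$, let $u$ be a solution, and let $v$ be a large multiple of a coordinate vector. Since $x_0$ is strictly feasible, $\Gamma_{u,v}(0)<0$. For large $\beta_0$, the right-hand side of \eqref{E:source} is then negative, so these $m$ gaps stay negative forever. This forces $x(t)$ to be feasible. The choice $v=0$ still gives a rate for the objective. In the presence of noise, $\beta_0$ only has to dominate the fluctuations of a martingale.

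To treat nonlinear and noisy constraints, we replace $A$ by the measured Jacobian, and let the diagonal blocks act on the look-ahead variables. Several of the ingredients are known. Querying at running averages goes back to \cite{NS15,Cut19}, the three-sequence acceleration is that of \cite{Lan12}, and linearized constraints are treated implicitly in \cite{ZL22}. The condition $g+\beta\dot g\le0$ underlies feasible direction methods \cite{TV67} and the deterministic flows in \cite{MJ22,AC24}. Our nonconvex method builds on the online-to-nonconvex conversion of \cite{CMO23}.

\subsection*{Main results and outline}

Section \ref{S:estimates} contains a feasibility criterion and the basic one-step estimate. In Section \ref{S:convex}, we obtain a safe method for convex problems, smooth or not, that uses $O(\eps^{-2}\log(m/\tau))$ queries and has the accelerated rate when the data are smooth and the noise is negligible. In Section \ref{S:nonconvex}, we safely find approximate Fritz John points of nonconvex Lipschitz problems, in the sense of Goldstein with radius $r$, using $\tilde O(r^{-1}\eps^{-3})$ queries. This gives $\tilde O(\eps^{-4})$ for smooth problems. Under gradient domination, and with Hessian estimates, we reach global near-optimality with $\tilde O(\eps^{-2})$ queries. Section \ref{S:examples} gives matching lower bounds and the application to policy optimization. Section \ref{S:conclusions} lists what remains open, and \ref{S:appendix} proves the concentration inequalities.

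\section{General estimates}\label{S:estimates}

Throughout, $m\ge1$ and $\tau\in(0,1)$. The answer to a query is drawn from a distribution that depends only on the queried point, and measured quantities carry a hat. The constants in the assumptions are known to the method, with the exception of the optimal value.

Let $\mathcal V\subset\R^{1+m}$ be a convex set that contains $(f(x),g(x))$ for every $x\in C$, and assume that
\begin{equation}\label{E:fstar}
f^*:=\inf\{t:\ (t,s)\in\mathcal V,\ s\le0\}
\end{equation}
is finite. For a convex problem, we take for $\mathcal V$ the set of vectors that dominate some $(f(x),g(x))$ componentwise, so that $f^*$ is the optimal value of \eqref{E:problem}. Given $\Delta>0$ with $f(x_0)-f^*\le\Delta$, define the {\it gap functions}
\begin{equation}\label{E:gaps}
h_0:=f-f^*,\qquad h_i:=f-f^*+\Lambda g_i\quad(i=1,\dots,m),\qquad\text{where}\quad\Lambda:=\frac{2\Delta}{\rho}.
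\end{equation}
Their signs certify feasibility, by the usual exact penalty argument:

\begin{lemma}\label{L:criterion}
We have $h_0(x_0)\le\Delta$, and $h_i(x_0)\le-\Delta$ for $i\ge1$. If $x\in C$ satisfies $h_i(x)\le0$ for all $i\ge1$, then $x$ is feasible.
\end{lemma}

\begin{proof}
The first assertion follows from $\Lambda\rho=2\Delta$. Suppose that $s:=\max_ig_i(x)>0$. The convex combination of $(f(x),g(x))$ and $(f(x_0),g(x_0))$ with weights proportional to $\rho$ and $s$ belongs to $\mathcal V$, and its last $m$ entries are nonpositive. Hence $\rho(f(x)-f^*)+s\Delta\ge0$, and $\max_{i\ge1}h_i(x)\ge\Lambda s/2>0$.
\end{proof}

Next, let $K\subset\R^d$ be convex and compact, with diameter at most $D$. Let $I$ be an index set with $M\le m+1$ elements, and let $\Sigma$ be the probability simplex on $I$, with vertices $\mathbf e_i$. A {\it model} is a function $\ell(p,q)=\sum_{i\in I}q^i\ell^i(p)$, where each $\ell^i$ is affine. We set
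$$\|\ell\|_*:=\max_{i\in I}\ \max\Big\{\max_K|\ell^i|,\ D\|\nabla\ell^i\|\Big\}.$$
On $\Sigma$, we use the Bregman divergence of the shifted entropy (see \cite{Nem04}),
$$B(v,q):=\sum_{i\in I}\Big(v^i+\frac1M\Big)\log\frac{v^i+1/M}{q^i+1/M}.$$
Both shifted vectors have mass $2$, and each ratio is at most $M+1$. With Pinsker's inequality, this gives
\begin{equation}\label{E:B}
\tfrac14\|v-q\|_1^2\le B(v,q)\le2\log(m+2).
\end{equation}

Fix $\alpha,\delta>0$ with $\alpha D^2\ge\delta$. Given $(p_{k-1},q_{k-1})\in K\times\Sigma$, a weight $a_k>0$ and a measured model $\hat\ell_k$, we define
\begin{equation}\label{E:step}
(p_k,q_k):=\text{the saddle point on $K\times\Sigma$ of}\quad a_k\hat\ell_k(p,q)+\frac\alpha2\|p-p_{k-1}\|^2-\delta B(q,q_{k-1}).
\end{equation}
This is a strongly convex-concave problem. Solving it requires no queries, and its solution does not change if a constant is added to $\hat\ell_k$. For $(u,v)\in K\times\Sigma$, the {\it anchoring function} is $V_k:=\frac\alpha2\|p_k-u\|^2+\delta B(v,q_k)$. By \eqref{E:B},
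\begin{equation}\label{E:Vbar}
0\le V_k\le\bar V:=\frac{\alpha D^2}2+2\delta\log(m+2).
\end{equation}

\begin{lemma}\label{L:energy}
Write $\hat\ell_k=\ell_k+\nu_k$, where $\ell_k$ and $\nu_k$ are any two models. For every $(u,v)\in K\times\Sigma$,
\begin{multline}\label{E:energy}
a_k\big[\ell_k(p_k,v)-\ell_k(u,q_k)\big]+\frac\alpha4\|p_k-p_{k-1}\|^2\\
\le V_{k-1}-V_k+a_k\big[\nu_k(u,q_{k-1})-\nu_k(p_{k-1},v)\big]+\frac{2a_k^2}{\delta}\|\nu_k\|_*^2 .
\end{multline}
\end{lemma}

\begin{proof}
The optimality conditions for $p_k$ and $q_k$ give the three-point inequalities
\begin{align*}
a_k\big[\hat\ell_k(p_k,q_k)-\hat\ell_k(u,q_k)\big]&\le\tfrac\alpha2\big(\|u-p_{k-1}\|^2-\|u-p_k\|^2-\|p_k-p_{k-1}\|^2\big),\\
a_k\big[\hat\ell_k(p_k,v)-\hat\ell_k(p_k,q_k)\big]&\le\delta\big(B(v,q_{k-1})-B(v,q_k)-B(q_k,q_{k-1})\big).
\end{align*}
Adding them and using \eqref{E:B}, we get
$$a_k\big[\hat\ell_k(p_k,v)-\hat\ell_k(u,q_k)\big]\le V_{k-1}-V_k-\frac\alpha2\|p_k-p_{k-1}\|^2-\frac\delta4\|q_k-q_{k-1}\|_1^2.$$
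Move the terms in $\nu_k$ to the right-hand side, and replace $p_k,q_k$ by $p_{k-1},q_{k-1}$ in them. By Young's inequality, the replacement costs at most
$$a_k\|\nu_k\|_*\Big(\frac{\|p_k-p_{k-1}\|}{D}+\|q_k-q_{k-1}\|_1\Big)\le\frac\alpha4\|p_k-p_{k-1}\|^2+\frac\delta4\|q_k-q_{k-1}\|_1^2+a_k^2\|\nu_k\|_*^2\Big(\frac1{\alpha D^2}+\frac1\delta\Big).$$
Since $\alpha D^2\ge\delta$, this proves \eqref{E:energy}.
\end{proof}

Finally, fix a horizon $N$, a number $\lambda\ge1$ and a filtration $(\F_k)$. A nonnegative adapted sequence $(\zeta_k)_{k\le N}$ is {\it $s$-moderate} if
$$\E\Big[\exp\Big(\frac{\lambda\zeta_k^2}{Ns^2}\Big)\,\Big|\,\F_{k-1}\Big]\le e^{\lambda/N}\qquad\text{for all }k.$$
By convexity, the sum of an $s$-moderate and an $s'$-moderate sequence is $(s+s')$-moderate. If $N\ge\lambda$, Jensen's inequality shows that the condition $\E[\exp(\zeta_k^2/s^2)\mid\F_{k-1}]\le e$ is sufficient. The following standard bounds are proved in \ref{S:appendix}.

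\begin{lemma}\label{L:conc}
Let $(\zeta_k)$ be $s$-moderate.
\begin{itemize}
\item[i)] Except with probability $e^{-\lambda}$, we have $\sum_{k\le N}\zeta_k^2\le2Ns^2$.
\item[ii)] Let $\xi_k$ be real martingale differences with $|\xi_k|\le\zeta_k$. Except with probability $e^{-\lambda}$, we have $\sum_{k\le n}\xi_k\le2s\sqrt{\lambda N}$ for all $n\le N$.
\end{itemize}
Now let $X_k\in\R^{d'}$ and $Z_k\ge\|X_k\|$ be adapted, with $\E[Z_k^2\mid\F_{k-1}]\le s^2$. Set $(\tilde X_k,\tilde Z_k)=(X_k,Z_k)$ if $Z_k\le s\sqrt{N/\lambda}$, and $(\tilde X_k,\tilde Z_k)=(0,0)$ otherwise.
\begin{itemize}
\item[iii)] The sequence $(\tilde Z_k)$ is $2s$-moderate. Except with probability $2e^{-\lambda}$,
$$\Big\|\sum_{k\le n}\big(\tilde X_k-\E[X_k\mid\F_{k-1}]\big)\Big\|\le12s\sqrt{\lambda N}\qquad\text{for all }n\le N.$$
\end{itemize}
\end{lemma}

\section{The convex problem}\label{S:convex}

In this section, $K=C$ is compact, with diameter at most $D$. A function $\phi$, together with a measurable selection $\phi'$ of subgradients, is {\it $(L,G)$-regular} if
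\begin{equation}\label{E:regular}
0\le\phi(x)-\phi(z)-\scal{\phi'(z)}{x-z}\le\frac L2\|x-z\|^2+G\|x-z\|\qquad\text{for all }x,z\in C.
\end{equation}
This includes convex $L$-smooth functions ($G=0$), convex functions whose subgradients are bounded by $G/2$ ($L=0$), and sums of both.

Let $(h_i)_{i\in I}$ be, for now, any family of $(L,G)$-regular functions. Pick $W_0>0$, $p_0=x_0$ and $q_0\in\Sigma$, and set $a_k=k$ and $W_k=W_0+k(k+1)/2$. For $k=1,\dots,N$, we iterate
\begin{equation}\label{E:scheme}
\left\{\begin{array}{l}
z_k=(W_{k-1}x_{k-1}+kp_{k-1})/W_k,\\
\text{query $z_k$, form $\hat\ell_k$, and compute $(p_k,q_k)$ by \eqref{E:step}},\\
x_k=(W_{k-1}x_{k-1}+kp_k)/W_k.
\end{array}\right.
\end{equation}
Here $\hat\ell_k=\ell_k+\nu_k$ is a measurement of the model $\ell_k^i(p)=h_i(z_k)+\scal{h_i'(z_k)}{p-z_k}$, and $\F_k$ is generated by the first $k$ answers. Note that $p_k=x_k+\beta_k(x_k-x_{k-1})$, with $\beta_k=W_{k-1}/k$. Thus $p_k$ is the look-ahead point, and $W_0$ plays the role of $\beta_0$. The next result is the counterpart of \eqref{E:source}, and it also holds at the queried points.

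\begin{proposition}\label{P:gap}
Assume that some $u\in C$ satisfies $h_i(u)\le0$ for all $i\in I$. Let $\lambda\ge\log(m+2)$, and assume that $\E[\nu_k\mid\F_{k-1}]=0$ and that $(\|\nu_k\|_*)$ is $\sigma$-moderate, with $\sigma>0$. Set
\begin{equation}\label{E:parameters}
Q=(\sigma+GD)\sqrt{\lambda N^3},\qquad\delta=\frac Q\lambda,\qquad\alpha=8L+\frac\delta{D^2},\qquad R=17LD^2+33Q.
\end{equation}
With probability at least $1-(m+2)e^{-\lambda}$, we have, for every $i\in I$,
\begin{align}
W_k\,h_i(x_k)&\le W_0\,h_i(x_0)+R\qquad(1\le k\le N),\label{E:gap_x}\\
W_k\,h_i(z_k)&\le W_0\,h_i(x_0)+R\qquad(2\le k\le N).\label{E:gap_z}
\end{align}
\end{proposition}

\begin{proof}
Write $\zeta_k=\|\nu_k\|_*$ and $\xi_k^i=\nu_k(u,q_{k-1})-\nu_k^i(p_{k-1})$. The variables $k\xi_k^i$ are martingale differences bounded by $2N\zeta_k$. By Lemma \ref{L:conc}, with the stated probability,
$$\sum_{k\le N}\zeta_k^2\le2N\sigma^2\qquad\text{and}\qquad\sum_{k\le n}k\xi_k^i\le4Q\quad\text{for all }i\in I,\ n\le N.$$
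We work on this event. Since $\lambda\ge1$, we then also have
\begin{equation}\label{E:budget}
\bar V\le4LD^2+\frac52Q,\qquad\sum_{k\le N}\frac{2k^2}\delta\big(\zeta_k^2+G^2D^2\big)\le4Q,\qquad k\xi_k^i\le2N\sigma\sqrt{2N}\le3Q.
\end{equation}
By convexity, $\ell_k(u,q_k)\le0$. Therefore, Lemma \ref{L:energy} with $v=\mathbf e_i$ gives
\begin{equation}\label{E:one_step}
k\,\ell_k^i(p_k)+\frac\alpha4\|p_k-p_{k-1}\|^2\le V_{k-1}-V_k+k\xi_k^i+\frac{2k^2}\delta\zeta_k^2.
\end{equation}
On the other hand, $x_k-z_k=k(p_k-p_{k-1})/W_k$ and $k^2\le2W_k$. Using both inequalities in \eqref{E:regular}, we obtain
\begin{align*}
W_kh_i(x_k)&\le W_{k-1}\ell_k^i(x_{k-1})+k\,\ell_k^i(p_k)+L\|p_k-p_{k-1}\|^2+kG\|p_k-p_{k-1}\|\\
&\le W_{k-1}h_i(x_{k-1})+k\,\ell_k^i(p_k)+\frac\alpha4\|p_k-p_{k-1}\|^2+\frac{2k^2G^2D^2}\delta,
\end{align*}
where the last line uses Young's inequality, $L\le\alpha/8$ and $\alpha D^2\ge\delta$. In view of \eqref{E:one_step}, the energy $\mathcal E_k:=W_kh_i(x_k)+V_k$ satisfies
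$$\mathcal E_k\le\mathcal E_{k-1}+k\xi_k^i+\frac{2k^2}\delta\big(\zeta_k^2+G^2D^2\big).$$
Summing, we find
\begin{equation}\label{E:gap_x2}
W_kh_i(x_k)\le W_0h_i(x_0)+4LD^2+11Q,
\end{equation}
which implies \eqref{E:gap_x}.

Now let $1\le k\le N-1$. Since $W_{k+1}/W_k\le1+2/k$, we have
$$\|z_{k+1}-z_k\|\le\|z_{k+1}-x_k\|+\|x_k-z_k\|\le\Big(\frac{k+1}{W_{k+1}}+\frac k{W_k}\Big)D\le\frac{(2k+3)D}{W_{k+1}}.$$
Moreover, $(2k+3)^2\le10W_{k+1}$ and $(2k+3)GD\le3Q$. Applying \eqref{E:regular} at $z_k$ once more,
\begin{align*}
W_{k+1}h_i(z_{k+1})&\le W_{k+1}\ell_k^i(z_{k+1})+5LD^2+3Q\\
&\le W_kh_i(x_k)+(k+1)\ell_k^i(p_k)+5LD^2+3Q.
\end{align*}
By \eqref{E:Vbar}, \eqref{E:budget} and \eqref{E:one_step}, we have $k\,\ell_k^i(p_k)\le\bar V+3Q+4Q$. Since $k+1\le2k$, it follows that $(k+1)\ell_k^i(p_k)\le8LD^2+19Q$. Together with \eqref{E:gap_x2}, this gives \eqref{E:gap_z}.
\end{proof}

We apply this to the gap functions \eqref{E:gaps}, under the following hypotheses.

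\begin{assumption}\label{A:convex}
The function $f$ is $(L_f,G_f)$-regular, and each $g_i$ is $(L_g,G_g)$-regular. A query at $z$ returns unbiased estimates $\hat f'$, $\hat g_i$, $\hat g_i'$ of $f'(z)$, $g_i(z)$, $g_i'(z)$. The errors
$$\zeta_f=D\|\hat f'-f'(z)\|\qquad\text{and}\qquad\zeta_g=\max_i\big(|\hat g_i-g_i(z)|+D\|\hat g_i'-g_i'(z)\|\big)$$
satisfy $\E\exp(\zeta_f^2/\sigma_f^2)\le e$ and $\E\exp(\zeta_g^2/\sigma_g^2)\le e$, with $\sigma_f,\sigma_g>0$.
\end{assumption}

\begin{theorem}\label{T:convex}
Let Assumption \ref{A:convex} hold, let $g_i(x_0)\le-\rho$ for all $i$, and let $f(x_0)-f^*\le\Delta$. Set
$$L=L_f+\Lambda L_g,\qquad G=G_f+\Lambda G_g,\qquad\sigma=\sigma_f+\Lambda\sigma_g,\qquad\lambda=\log\frac{m+2}\tau.$$
For $N\ge\lambda$, run \eqref{E:scheme} with $I=\{0,\dots,m\}$, the parameters \eqref{E:parameters}, $W_0=R/\Delta$, and
$$\hat\ell_k(p,q)=\scal{\hat f'}{p-z_k}+\Lambda\sum_{i=1}^mq^i\big(\hat g_i+\scal{\hat g_i'}{p-z_k}\big).$$
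With probability at least $1-\tau$, all the points $z_k$ and $x_k$ are feasible, and
\begin{equation}\label{E:rate}
f(x_N)-f^*\le\frac{68LD^2}{N^2}+132(\sigma+GD)\sqrt{\frac\lambda N}.
\end{equation}
In particular, a feasible $\eps$-optimal point is found safely with
\begin{equation}\label{E:complexity}
O\Big(\lambda+\sqrt{\frac{LD^2}\eps}+\frac{(\sigma+GD)^2}{\eps^2}\,\lambda\Big)\quad\text{queries.}
\end{equation}
\end{theorem}

\begin{proof}
Adding the constant $f(z_k)-f^*$ to $\hat\ell_k$ does not change the iterates. After doing so, $\hat\ell_k$ is an unbiased measurement of the model of the $(L,G)$-regular family \eqref{E:gaps}. Its error satisfies $\|\nu_k\|_*\le\zeta_f+\Lambda\zeta_g$, and so it is $\sigma$-moderate. A solution $u$ of \eqref{E:problem} satisfies $h_i(u)\le0$ for all $i$. Hence Proposition \ref{P:gap} applies.

For $i\ge1$, the right-hand sides of \eqref{E:gap_x} and \eqref{E:gap_z} are at most $-W_0\Delta+R=0$. By Lemma \ref{L:criterion}, the points $x_1,\dots,x_N$ and $z_2,\dots,z_N$ are feasible, and so is $z_1=x_0$. For $i=0$, inequality \eqref{E:gap_x} gives $f(x_N)-f^*\le2R/W_N\le4R/N^2$, which is \eqref{E:rate}.
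\end{proof}

\begin{remark}
The method takes one measurement per step and never estimates its distance to the boundary. If the light-tail condition holds only for each constraint separately, then Assumption \ref{A:convex} holds with $\sigma_g$ multiplied by $\sqrt{1+\log m}$.
\end{remark}

\subsection*{A version for starting points near the boundary}

The bound \eqref{E:complexity} depends polynomially on the margin of $x_0$, through $\Lambda$. If that margin is much smaller than the Slater margin of the problem, we can first move inwards, at a cost that is only logarithmic in their ratio.

\begin{corollary}\label{C:margin}
Let Assumption \ref{A:convex} hold, and let $0<\rho_0<\rho$. Assume that $\max_ig_i(x_0)\le-\rho_0$, and that $\max_ig_i(u)\le-\rho$ for some unknown $u\in C$. Set $J=\lceil\log_2(\rho/\rho_0)\rceil$ and $\lambda=\log((m+2)J/\tau)$. With probability at least $1-\tau$, one finds a point $x$ with $\max_ig_i(x)\le-\rho/2$ using only feasible queries, whose number is
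$$O\Big(J\Big[\lambda+\sqrt{\frac{L_gD^2}\rho}+\frac{(\sigma_g+G_gD)^2}{\rho^2}\,\lambda\Big]\Big).$$
\end{corollary}

\begin{proof}
Apply Proposition \ref{P:gap} to the family $h_i=g_i+\rho$, $i=1,\dots,m$, with $W_0=R/\rho_0$. At $x_k$ and $z_k$, it gives
$$W_kg_i\le-W_0\rho_0+R-(W_k-W_0)\rho=-(W_k-W_0)\rho\le0.$$
Take $N\ge\lambda$ such that $N^2\ge8R/\rho$. By \eqref{E:parameters}, a number of the order of the bracket above suffices. Then $W_N-W_0\ge4R/\rho$, whence
$$-g_i(x_N)\ge\frac{4\rho_0\rho}{\rho+4\rho_0}\ge\min\{2\rho_0,\rho/2\}.$$
Restart from $x_N$ with this new margin. After $J$ runs, the margin is at least $\rho/2$.
\end{proof}

\section{The nonconvex case}\label{S:nonconvex}

We now take $C=\R^d$ and $I=\{0,\dots,m\}$, and write $g_0=f$. The Goldstein subdifferential $\partial_r\phi(x)$ is the convex hull of the Clarke subdifferentials of $\phi$ at the points within distance $r$ of $x$. Adapting a notion of Grimmer and Jia \cite{GJ25}, we say that a feasible point $w$ is an {\it $(r,\eps,\eta)$-Fritz John point} if there are $q\in\Sigma$ and $s_i\in\partial_rg_i(w)$ such that
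\begin{equation}\label{E:FJ}
\Big\|\sum_{i=0}^mq^is_i\Big\|\le\eps\qquad\text{and}\qquad\sum_{i=1}^mq^i|g_i(w)|\le\eta.
\end{equation}

\begin{assumption}\label{A:nonconvex}
The functions $g_0,\dots,g_m$ are locally Lipschitz, and have Borel selections $g_i'$ of their Clarke subdifferentials such that
\begin{equation}\label{E:chain}
g_i(x+p)-g_i(x)=\int_0^1\scal{g_i'(x+sp)}{p}\,ds\qquad\text{for all }x,p.
\end{equation}
A query at $z$ returns unbiased estimates $\hat g_i'$ of $g_i'(z)$, with $\E\max_{i\in I}\|\hat g_i'\|^2\le G^2$. For $i\ge1$, it also returns an unbiased estimate of $g_i(z)$ with variance at most $\sigma^2$, where $\sigma>0$. Finally, $g_i(x_0)\le-\rho$ for $i\ge1$, and $f\ge f(x_0)-\Delta$ on the feasible set, where $\Delta>0$.
\end{assumption}

The chain rule \eqref{E:chain} holds for $C^1$, weakly convex, and locally Lipschitz semialgebraic functions \cite{DDKL20}. Under Assumption \ref{A:nonconvex}, each $g_i$ is $G$-Lipschitz.

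Here the coefficient $\beta$ is constant, and $p$ stands for the displacement $\beta\dot x$. Given $r,\eps,\eta>0$, set
$$J=\Big\lceil\frac{3\Delta}{r\eps}\Big\rceil,\quad\lambda=\log\frac{(3m+5)J}\tau,\quad N=\Big\lceil\lambda\Big(\frac{416G}\eps\Big)^2\Big\rceil,\quad b=\frac\eta\eps,\quad\beta=\frac{Nb}r,\quad t=\frac\eta{16}.$$
Let $K$ be the ball of radius $b$ centered at $0$, and put $D=2b$, $\delta=4bG\sqrt{N/\lambda}$, $\alpha=\delta/D^2$ and $a_k=1$. The method runs for at most $J$ stages, the first of which starts at $w=x_0$. A stage that starts at $w$ is as follows.
\begin{enumerate}
\item Query $w$ in $\lceil8\lambda\rceil$ groups of $\lceil4\sigma^2/t^2\rceil$ queries. For $i\ge1$, let $c^i$ be the minimum of $0$ and the median of the group averages of the estimates of $g_i(w)$. Set $c^0=0$.
\item Set $w_0=w$, $p_0=0$ and $q_0=\mathbf e_0$. For $k=1,\dots,N$, let $w_k=w_{k-1}+p_{k-1}/\beta$, and query a uniformly random point $z_k$ of the segment $[w_{k-1},w_k]$. Let $Z_k=\max_i\|\hat g_i'\|$. Set $\tilde g_{k,i}=\hat g_i'$ if $Z_k\le G\sqrt{N/\lambda}$, and $\tilde g_{k,i}=0$ otherwise. Compute $(p_k,q_k)$ by \eqref{E:step}, with $\hat\ell_k^i(p)=c^i+\scal{\tilde g_{k,i}}{p}$.
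\item Compute
$$\bar q=\frac1N\sum_{k=1}^Nq_{k-1},\qquad\hat s=\frac1N\sum_{k=1}^N\sum_{i\in I}q_{k-1}^i\tilde g_{k,i},\qquad\Theta=b\|\hat s\|-\scal{\bar q}{c}.$$
If $\Theta\le\eta/2$, stop and return $w$. Otherwise, start the next stage at $w_N$.
\end{enumerate}

\begin{theorem}\label{T:nonconvex}
Let Assumption \ref{A:nonconvex} hold, and let $r\eps\le\min\{\eta/2,2\rho\}$. With probability at least $1-\tau$, all the queried points are feasible and the method returns an $(r,\eps,\eta)$-Fritz John point. The number of queries is
$$O\Big(\Big(1+\frac\Delta{r\eps}\Big)\Big(1+\frac{G^2}{\eps^2}+\frac{\sigma^2}{\eta^2}\Big)\lambda\Big).$$
\end{theorem}

\begin{proof}
Write $\theta=N/\beta=r\eps/\eta\le1/2$ and $U=bG\sqrt{\lambda N}$. The choice of $N$ gives $26U\le Nt$. We show by induction that each stage starts at a point such that
\begin{equation}\label{E:invariant}
g_i(w)\le-8\theta t=-r\eps/2\qquad(i\ge1).
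\end{equation}
This holds for the first stage. Consider a stage satisfying \eqref{E:invariant}, and let $s$ be defined as $\hat s$, with $g_i'(z_k)$ in place of $\tilde g_{k,i}$. Split $\hat\ell_k$ into $\ell_k^i=c^i$ and $\nu_k^i=\scal{\tilde g_{k,i}}{\cdot}$. We claim that the following hold, except with conditional probability $(3m+5)e^{-\lambda}=\tau/J$:
\begin{itemize}
\item[(a)] $|c^i-g_i(w)|\le t$ for $i\ge1$;
\item[(b)] $\bar V+\frac2\delta\sum_{k\le N}\|\nu_k\|_*^2\le Nt$;
\item[(c)] $\beta\big(g_i(w_n)-g_i(w)\big)\le\sum_{k\le n}\nu_k^i(p_{k-1})+Nt$ for $i\in I$ and $n\le N$;
\item[(d)] $b\|\hat s-s\|\le t$.
\end{itemize}
For (a), each group average is within $t$ of $g_i(w)$ with probability at least $3/4$. By Hoeffding's inequality, so is the median, except with probability $e^{-\lambda}$. Truncating at $0$ does not increase the error, because $g_i(w)\le0$. For (b), we have $\bar V\le\frac52\delta\lambda=10U$ and $\|\nu_k\|_*\le2b\tilde Z_k$. Parts i) and iii) of Lemma \ref{L:conc} give $\sum_k\tilde Z_k^2\le8NG^2$, so the second term is at most $16U$. For (c), formula \eqref{E:chain} shows that the mean of $\scal{\hat g_i'}{p_{k-1}}$, conditioned on the past before $z_k$ is drawn, is $\beta(g_i(w_k)-g_i(w_{k-1}))$. Part iii) bounds the accumulated error by $12U$. The same part, now conditioning also on $z_k$, gives $bN\|\hat s-s\|\le12U$, and hence (d). The four failure probabilities are at most $m$, $1$, $2(m+1)$ and $2$ times $e^{-\lambda}$.

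Assume (a)--(d). Sum \eqref{E:energy} over $k\le n$ with $v=\mathbf e_i$, and use (b) and (c). For every $u\in K$, we obtain
\begin{equation}\label{E:stage}
g_i(w_n)\le g_i(w)-\frac n\beta c^i+2\theta t+\frac1\beta\sum_{k\le n}\big[\scal{q_k}{c}+\nu_k(u,q_{k-1})\big].
\end{equation}
For $i\ge1$, property (a) and \eqref{E:invariant} bound the sum of the first three terms on the right by
$$(1-\theta)g_i(w)+3\theta t\le-\theta t.$$
Taking $u=0$ and recalling that $c\le0$, we get $g_i(w_n)\le-\theta t$ for all $n\le N$. Since $\|z_k-w_k\|\le b/\beta$ and $Gb\le U\le Nt$, it follows that $g_i(z_k)\le-\theta t+Nt/\beta=0$. Thus, all the queries of the stage are feasible.

Suppose that the method stops. By (a) and (d),
$$b\|s\|+\sum_{i\ge1}\bar q^i|g_i(w)|\le\Theta+2t\le\eta.$$
All the $z_k$ lie within distance $Nb/\beta=r$ of $w$, so $s=\sum_i\bar q^is_i$ for some $s_i\in\partial_rg_i(w)$. This is \eqref{E:FJ}.

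Suppose that it does not stop, so that $\Theta>8t$. In \eqref{E:stage}, take $n=N$ and $u\in K$ with $\scal{\hat s}{u}=-b\|\hat s\|$. Since $\scal{q_N}{c}\le0=\scal{q_0}{c}$, the last term is at most $-\theta\Theta<-8\theta t$. For $i\ge1$, this shows that $w_N$ satisfies \eqref{E:invariant}. For $i=0$, it gives
$$f(w_N)\le f(w)-6\theta t=f(w)-\tfrac38r\eps.$$
If this happened in all $J$ stages, $f$ would decrease by more than $\Delta$ within the feasible set, which is impossible. A union bound over the stages completes the proof.
\end{proof}

\begin{remark}\label{R:smooth}
If the gradients are $L$-Lipschitz, take $r=\eps/L$ and $\eta=\eps$. For small $\eps$, Theorem \ref{T:nonconvex} safely finds $w$ and $q$ with $\|\sum_iq^i\nabla g_i(w)\|\le2\eps$ and $\sum_{i\ge1}q^i|g_i(w)|\le\eps$, using
$$\tilde O\big(L\Delta(G^2+\sigma^2)\,\eps^{-4}\big)\quad\text{queries.}$$
Assume also a uniform Mangasarian-Fromovitz condition, as in \cite{UAKK24}: there is $\kappa>0$ such that each feasible $x$ admits a unit vector $p$ with $\scal{\nabla g_i(x)}{p}\le-\kappa$ for all $i\ge1$ with $g_i(x)\ge-\kappa$. The other constraints carry a total weight of at most $\eps/\kappa$. Taking the inner product with $p$, we find
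$$-2\eps\le G\Big(q^0+\frac\eps\kappa\Big)-\kappa\Big(1-q^0-\frac\eps\kappa\Big).$$
Hence $q^0\ge\kappa/(2G+2\kappa)$ for small $\eps$. Dividing by $q^0$, we see that $w$ satisfies the Karush-Kuhn-Tucker conditions up to $O(\eps)$.
\end{remark}

\subsection*{A gradient-dominated version}

In policy optimization, the Lagrangian is gradient dominated, and a query also provides Hessian estimates. We can then drop the diagonal blocks and use the analogue of the exponential estimate that \cite{AMPV25} obtains for constant $\beta$.

\begin{assumption}\label{A:dominated}
The functions $f,g_1,\dots,g_m$ are of class $C^2$, and $x_0$, $f^*$ and $h_0,\dots,h_m$ are as in Lemma \ref{L:criterion}. There are $b>0$ and $\eps_0\ge0$ such that $h_q:=\sum_iq^ih_i$ satisfies
\begin{equation}\label{E:dominated}
h_q(x)\le b\|\nabla h_q(x)\|+\eps_0\qquad\text{for all }x\in\R^d,\ q\in\Sigma.
\end{equation}
A query returns unbiased estimates $\hat\phi_i,\hat\phi_i',\hat\phi_i''$ of the value, the gradient and the Hessian of each $\phi_i:=h_i+f^*$, with $\E\big[\hat\phi_i^2+b^2\|\hat\phi_i'\|^2+b^4\|\hat\phi_i''\|^2\big]\le S^2$.
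\end{assumption}

Given $\eps>0$, set $\bar\eps=\eps+\eps_0$ and
$$\chi=\log\Big(1+\frac\Delta{\bar\eps}\Big),\quad\lambda=\log\frac{4(m+1)}\tau,\quad N=\Big\lceil\lambda\Big(\frac{35(1+\chi)S}\eps\Big)^2\Big\rceil,\quad\frac1\beta=1-e^{-\chi/N}.$$
We track the vectors $j_i(x)=(\phi_i(x),b\nabla\phi_i(x))$ by accumulating their increments, as in Hessian-aided policy gradient methods \cite{Shen19,FBKH23}. To {\it truncate} a vector means to replace it by $0$ if its norm exceeds $S\sqrt{N/\lambda}$. First query $x_0$ $N$ times, and let $\hat j_{i,0}$ be the average of the truncated vectors $(\hat\phi_i,b\hat\phi_i')$. Then, for $k=1,\dots,N$:
\begin{enumerate}
\item Let $p_k$ be the least-norm minimizer of $\max_i\scal{\hat j_{i,k-1}}{(1,p/b)}$ over $\|p\|\le b$, and set $x_k=x_{k-1}+p_k/\beta$.
\item Query a uniformly random point of $[x_{k-1},x_k]$. Let $\tilde X_{i,k}$ be the truncation of $(\scal{\hat\phi_i'}{p_k},b\hat\phi_i''p_k)$, and set $\hat j_{i,k}=\hat j_{i,k-1}+\tilde X_{i,k}/\beta$.
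\end{enumerate}

\begin{theorem}\label{T:dominated}
Let Assumption \ref{A:dominated} hold. The method makes $2N=\tilde O(1+S^2/\eps^2)$ queries. With probability at least $1-\tau$, all of them are feasible, $x_N$ is feasible, and $f(x_N)-f^*\le2(\eps+\eps_0)$.
\end{theorem}

\begin{proof}
Before truncation, the vector in step 2 has conditional mean $\beta(j_i(x_k)-j_i(x_{k-1}))$ and second moment at most $S^2$. Apply Lemma \ref{L:conc} iii), for each $i$, to the initial batch and to these vectors. Since $1/\beta\le\chi/N$, we have, with probability at least $1-\tau$,
$$\|\hat j_{i,k}-j_i(x_k)\|\le\omega:=12(1+\chi)S\sqrt{\lambda/N}\qquad\text{for all }i,k.$$
By the minimax theorem and \eqref{E:dominated}, for every $x$,
$$\min_{\|p\|\le b}\max_i\big[h_i(x)+\scal{\nabla h_i(x)}{p}\big]=\max_{q\in\Sigma}\big[h_q(x)-b\|\nabla h_q(x)\|\big]\le\eps_0.$$
The first bracket equals $\scal{j_i(x)}{(1,p/b)}-f^*$, and $\|(1,p/b)\|\le\sqrt2$. The choice of $p_k$ therefore ensures that
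$$h_i(x_{k-1})+\scal{\nabla h_i(x_{k-1})}{p_k}\le\eps_0+2\sqrt2\,\omega\qquad\text{for all }i.$$
Moreover, $b^2\|\nabla^2h_i\|\le S$, and $2\sqrt2\,\omega+S/(2\beta)\le\eps$ by the choice of $N$. Taylor's formula then gives
$$h_i\Big(x_{k-1}+\frac s\beta p_k\Big)-\bar\eps\le\Big(1-\frac s\beta\Big)\big(h_i(x_{k-1})-\bar\eps\big)\qquad\text{for }s\in[0,1].$$
Consequently, each point $x$ of the polygonal path through $x_0,\dots,x_N$ satisfies $h_i(x)-\bar\eps\le\vartheta\,(h_i(x_0)-\bar\eps)$ for some
$$\vartheta\ge(1-1/\beta)^N=\frac{\bar\eps}{\Delta+\bar\eps},$$
with equality in this last bound when $x=x_N$. For $i\ge1$, we have $h_i(x_0)\le-\Delta$, whence $h_i(x)\le0$, and $x$ is feasible by Lemma \ref{L:criterion}. For $i=0$, we get $h_0(x_N)\le\bar\eps+\vartheta\Delta\le2\bar\eps$.
\end{proof}

\section{Lower bounds and examples}\label{S:examples}

The first two examples show that the exponents obtained above cannot be lowered, even by methods that are allowed to query infeasible points.

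\begin{example}[Noisy constraint values]\label{X:lower}
Let $\tau\le1/4$ and $\eps\le\Delta\min\{1/6,\sigma_g/(12\rho)\}$. Take $C=[0,1]$, $x_0=1$ and
$$f(x)=\frac\Delta2(x+x^2),\qquad g_i(x)=c^i-2\rho x.$$
In instance $0$, $c=0$. In instance $j\in\{1,\dots,m\}$, $c^j=6\rho\eps/\Delta$ and the other entries vanish. A query at $z$ returns exact derivatives, and $\hat g_i=-2\rho z+\sigma_gY_i/2$, where the $Y_i$ are independent signs with means $2c^i/\sigma_g$. The hypotheses of Theorem \ref{T:convex} hold in all these instances.

Suppose that a method makes at most $N$ queries and, in each instance, returns a feasible $\eps$-optimal point with probability at least $1-\tau$. Let $P_j$ be the law, in instance $j$, of $N$ sign vectors and the method's own randomness, and let $\bar P=\frac1m\sum_{j\ge1}P_j$. The event $\Omega$ that the output exceeds $2\eps/\Delta$ satisfies $P_0(\Omega)\le\tau$ by optimality, and $\bar P(\Omega)\ge1-\tau$ by feasibility. With $\mu=12\rho\eps/(\Delta\sigma_g)$, the density of $P_j$ with respect to $P_0$ is $\prod_{k\le N}(1+\mu Y_{k,j})$. These densities are independent under $P_0$, so the Cauchy-Schwarz inequality gives
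$$\frac14\le\big(\bar P(\Omega)-P_0(\Omega)\big)^2\le P_0(\Omega)\operatorname{Var}_{P_0}\Big(\frac{d\bar P}{dP_0}\Big)\le\tau\,\frac{(1+\mu^2)^N-1}m.$$
We conclude that
$$N\ge\frac{(\Lambda\sigma_g)^2}{576\,\eps^2}\log\Big(1+\frac m{4\tau}\Big).$$
This matches the contribution of the constraint noise to \eqref{E:complexity} up to an absolute constant, including the dependence on $\rho$, $m$ and $\tau$. The objective here is strongly convex, so the exponent $2$ is optimal in that case as well.
\end{example}

\begin{example}[Inactive constraints]
If the only constraint is $g_1\equiv-1$, problem \eqref{E:problem} is unconstrained. In high dimension, the convex case then needs $\Omega\big(\sqrt{L_fD^2/\eps}+(\sigma_f+G_fD)^2/\eps^2\big)$ queries for small $\eps$ \cite{NY83,Lan12}. In the nonconvex case, \eqref{E:FJ} with $\eta\le1/2$ forces $q^0\ge1/2$, so that $\partial_rf(w)$ contains a vector of norm at most $2\eps$. Finding such a point needs $\Omega(\Delta G^2r^{-1}\eps^{-3})$ queries when $G^2$ exceeds a constant multiple of $\eps\Delta/r$ \cite{CMO23}. For smooth functions and noise of bounded variance, $\Omega(\eps^{-4})$ queries are needed \cite{Arj23}. Thus Theorem \ref{T:nonconvex} with $\eta=\eps$, and Remark \ref{R:smooth}, are optimal in $r$ and $\eps$ up to a logarithmic factor.
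\end{example}

\begin{example}[Safe policy optimization]
Consider a finite Markov decision process with discount factor $\gamma$ and costs $c_0,\dots,c_m$. Let $f(x)$ and $g_i(x)$ be the expected discounted costs of a policy $\pi_x$, with the thresholds absorbed into the costs. Assume that $\log\pi_x(a|s)$ is $C^2$ in $x$, with gradient bounded by $M_\pi$ and bounded Hessian.

The cost vectors of all stationary policies form a compact convex set $\mathcal V$ \cite{Alt99}. Hence \eqref{E:fstar} is the constrained optimum over all policies, attained by some $\pi^*$. A query runs $\pi_x$ and stops after each step with probability $1-\gamma$. Let $\hat\phi$ be the total cost of the trajectory, and let $\psi$ be the sum of $\nabla\log\pi_x(a|s)$ along it. Then $\hat\phi$, $\hat\phi\psi$ and $\hat\phi(\psi\psi^T+\nabla\psi)$ are unbiased estimates of the value, the gradient and the Hessian, with uniformly bounded second moments.

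We make the two usual hypotheses on the parameterization \cite{FBKH23,NK25}, stated here for the Lagrangian costs $c_0+\Lambda\sum_{i\ge1}q^ic_i$. First, the nonzero eigenvalues of the Fisher information matrix $F(x)$ are at least $\mu_F>0$. Second, if $A_q$ is the advantage function of $\pi_x$ for such a cost, and $w_q=(1-\gamma)F(x)^\dagger\nabla h_q(x)$, then
$$\E_{(s,a)\sim d^*}\big[\big(A_q(s,a)-\scal{w_q}{\nabla\log\pi_x(a|s)}\big)^2\big]\le\eps_{\rm bias},$$
where $d^*$ is the normalized occupation measure of $\pi^*$. Since the Lagrangian cost of $\pi^*$ is at most $f^*$, the performance difference identity gives
$$h_q(x)\le-\frac{\E_{d^*}A_q}{1-\gamma}\le\frac{M_\pi}{\mu_F}\|\nabla h_q(x)\|+\frac{\sqrt{\eps_{\rm bias}}}{1-\gamma},$$
which is \eqref{E:dominated}. Starting from a strictly feasible policy, Theorem \ref{T:dominated} therefore uses $\tilde O(\eps^{-2})$ trajectories. With high probability, they are all generated by feasible policies, and the last policy is feasible and within $2\eps+2\sqrt{\eps_{\rm bias}}/(1-\gamma)$ of the optimum. Under hypotheses of the same kind, \cite{NK25} uses $\tilde O(\eps^{-6})$ samples. For $\eps_{\rm bias}=0$, the last-iterate bound in \cite{MA24}, which does not require safety, is $\tilde O(\eps^{-4})$.
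\end{example}

\section{Concluding remarks}\label{S:conclusions}

We have shown that restricting a stochastic first-order method to feasible queries does not change its complexity exponent, in either the convex or the nonconvex case. In all three methods, the off-diagonal part of the preconditioner turns a bound on accumulated violations of the linearized constraints into a bound on the constraints at the current point. The initial margin then pays for the accumulated noise.

Some questions remain. First, our methods use upper bounds on the regularity and noise constants. We do not know how little prior information suffices for safety at these rates. Second, we have assumed access to gradient estimates. With values only, the radius available for finite differences shrinks near the boundary, and the optimal joint dependence on $d$ and $\eps$ is not determined here. Finally, our nonconvex bounds match the lower bounds only up to a logarithmic factor, and we have no lower bound for the term $\sigma^2/\eta^2$ in Theorem \ref{T:nonconvex} when $\eta$ is much smaller than $\eps$.

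\appendix

\section{The concentration inequalities}\label{S:appendix}

\begin{proof}[Proof of Lemma \ref{L:conc}]
Set $\varsigma=\sqrt{\lambda/N}/s$. Conditioning successively gives $\E\exp(\varsigma^2\sum_k\zeta_k^2)\le e^\lambda$, and Markov's inequality yields i).

For ii), the inequality $e^x\le x+e^{x^2}$ gives $\E[e^{\varsigma\xi_k}\mid\F_{k-1}]\le e^{\lambda/N}$. Hence $\exp(\varsigma\sum_{k\le n}\xi_k-n\lambda/N)$ is a nonnegative supermartingale that starts at $1$. By Ville's inequality, it stays below $e^\lambda$ except with probability $e^{-\lambda}$, and then $\varsigma\sum_{k\le n}\xi_k\le2\lambda$ for all $n\le N$.

For iii), the variable $\lambda\tilde Z_k^2/(4Ns^2)$ lies in $[0,1/4]$, where $e^x\le1+2x$. This shows that $(\tilde Z_k)$ is $2s$-moderate. The martingale differences $Y_k=\tilde X_k-\E[\tilde X_k\mid\F_{k-1}]$ satisfy $\|Y_k\|\le\tilde Z_k+s$, so their norms are $3s$-moderate. We reduce to the scalar case as in \cite{RS17}. Let $\varkappa=1/(3s\sqrt{2N})$ and $u_0=0$, and let $u_k$ be the projection of $u_{k-1}+\varkappa Y_k$ onto the unit ball. For $\|u\|\le1$,
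$$\scal{Y_k}{u-u_{k-1}}\le\frac{\|u-u_{k-1}\|^2-\|u-u_k\|^2}{2\varkappa}+\frac\varkappa2\|Y_k\|^2.$$
Sum over $k\le n$, maximize over $u$, and use i) and ii). Except with probability $2e^{-\lambda}$, we get, for all $n\le N$,
$$\Big\|\sum_{k\le n}Y_k\Big\|\le\sum_{k\le n}\scal{Y_k}{u_{k-1}}+\frac1{2\varkappa}+\frac\varkappa2\sum_{k\le N}\|Y_k\|^2\le6s\sqrt{\lambda N}+3s\sqrt{2N}\le11s\sqrt{\lambda N}.$$
Finally, $\|\E[X_k-\tilde X_k\mid\F_{k-1}]\|\le s^2/(s\sqrt{N/\lambda})$, so the truncation adds at most $s\sqrt{\lambda N}$ in total.
\end{proof}

\end{document}
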